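# A short proof that quasimonotone graphs can be recognised in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is quasimonotone if each of its cuts is a bipartite permutation graph. Dyer and Müller proved that such graphs can be recognised in polynomial time, by a long structural analysis giving an $O(n^{12})$ algorithm. We give a short elementary proof, with running time $O(n^{11})$.

## 1. Introduction

A *cut* of a graph $G=(V,E)$ is the bipartite graph obtained by choosing $L\subseteq V$ and keeping only the edges between $L$ and $V\setminus L$. A graph is *monotone* if it is a bipartite permutation graph, and *quasimonotone* if all its cuts are monotone.

**Previous work.** Dyer and Müller [3] proved that quasimonotone graphs can be recognised in polynomial time. We refer throughout to the arXiv version, which gives the bound $O(n^{12})$. Their proof uses twenty lemmas. It classifies the minimal obstructions, constructs a circular decomposition into chain graphs, and treats graphs with long holes, with 5-holes and with no holes separately. I know of no other proof, and recent work [6] still cites [3] for this result.

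**What is new.** We give a much shorter proof of their theorem, with a slightly better bound.

> **Theorem.** There is a deterministic algorithm that decides in $O(n^{11})$ time whether an $n$-vertex graph is quasimonotone. If it is not, the algorithm returns a cut that is not monotone.

The hard obstructions are long even cycles with no odd chord. We do not classify them. Instead we look for an even cycle that has no odd chord *at the two ends of one edge*, which already certifies a bad cut. After guessing at most nine vertices, we can complete such a cycle using either one path of prescribed parity or two disjoint paths in a monotone graph.

**What is assumed.** Apart from textbook facts about connectivity and graph search, we use two classical results. Both are also used in [3].

- **(M1)** A bipartite graph is monotone if and only if it has no induced hole, tripod, armchair or stirrer (Gallai [4]; see [1, Section 3]).
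- **(M2)** Monotone graphs can be recognised in linear time, hence in $O(n^2)$ time [8].

A *hole* is an induced cycle of length at least five. The other three graphs have seven vertices each:

- The *tripod* is $K_{1,3}$ with every edge subdivided once.
- The *armchair* is a 4-cycle with a pendant vertex attached to each of three of its vertices.
- The *stirrer* consists of a five-vertex path, a vertex $u$ adjacent to its first, third and fifth vertices, and a pendant vertex attached to $u$.

No result of [3] is assumed, but we take its terminology and the idea of building an obstruction from two disjoint paths. Our Lemma 4, statement (1) and Lemma 6(a) are versions of its Lemmas 3, 6 and 4, respectively, and are proved here.

## 2. Witnesses and paths

We write $u\sim v$ for adjacency, $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. Disjoint paths are vertex-disjoint.

The *length* of a chord of a cycle is the distance between its ends along the cycle, and the chord is *odd* or *even* according to its length. A *prehole* is an even cycle of length at least six with no odd chord. The *cut of* an even cycle is obtained by taking $L$ to be every second vertex of the cycle. A prehole is a hole in its own cut, and every hole in a cut is a prehole.

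Call $G$ *flawless* if no cut contains an induced tripod, armchair or stirrer. By (M1), **$G$ is quasimonotone if and only if it is flawless and has no prehole.**

A *witness* is an even cycle with four consecutive vertices $a,b,c,d$ such that $a\not\sim d$ and no odd chord has an end at $b$ or $c$.

**Lemma 1.** *The cut of a witness $Z$ is not monotone.*

*Proof.* Work in the cut, and take a shortest $d$–$a$ path with all its vertices in $V(Z)\setminus\{b,c\}$. Its length is odd, and is at least three because $a\not\sim d$. The only cut edges between this path and $\{b,c\}$ are $ab$ and $cd$. So adding $b$ and $c$ gives a hole. ∎

The next lemma is well known; see LaPaugh and Papadimitriou [5].

**Lemma 2.** *Let $s,t$ be distinct vertices of a graph on at most $n$ vertices.*

*(a) If two disjoint paths join $\{s,t\}$ to an odd cycle, then there are $s$–$t$ paths of both parities.*

*(b) In $O(n^2)$ time we can find an $s$–$t$ path of a given parity, or decide that none exists.*

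*Proof.* (a) Stop each path when it first meets the cycle, and join the two by either arc of the cycle.

(b) We may assume that some $s$–$t$ path exists. Add a new vertex $r$ adjacent to $s$ and $t$, and let $B$ be the block containing $r$. Every $s$–$t$ path of the original graph lies in $B-r$. If $B-r$ is bipartite, all these paths have the same parity. Otherwise find an odd cycle in $B-r$. Since $B$ is 2-connected, two augmenting-path searches find two disjoint paths in $B-r$ from $\{s,t\}$ to this cycle, and (a) applies. ∎

The next proof uses locally induced walks, as in the hole-detection algorithm of Nikolopoulos and Palios [7], and Dirac's argument about minimal separators [2].

**Lemma 3.** *Let $F$ be a monotone graph on at most $n$ vertices, let $U\subseteq V(F)$, and let $s,t,s',t'$ be distinct vertices. In $O(n^5)$ time we can find an $s$–$t$ path in $F[U]$ and a disjoint $s'$–$t'$ path in $F$, or decide that no such pair exists.*

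*Proof.* Call a walk in $F[U\setminus\{s',t'\}]$ *admissible* if every subwalk with at most five vertices

- is an induced path, and
- contains no set of at most three vertices that separates $s'$ from $t'$ in $F$.

If the two paths exist, we may take the first to be induced, and then it is admissible. Conversely, let $P=p_0p_1\dots p_k$ be an admissible $s$–$t$ walk. We show that $P$ is a path that does not separate $s'$ from $t'$.

Suppose $P$ is not an induced path. Choose $p_i,p_j$ equal or adjacent, with $j-i\ge2$ as small as possible. Then $j-i\ge5$. Also $p_i\ne p_j$, since otherwise $p_i\sim p_{j-1}$. So $p_i\dots p_j$ is a hole, contrary to (M1).

Now suppose $V(P)$ separates $s'$ from $t'$, and let $S\subseteq V(P)$ be a minimal set that does so. Let $p_i,p_j\in S$ with $j-i\ge2$. By minimality, each has a neighbour in the component of $F-S$ containing $s'$, and in the one containing $t'$. Shortest $p_i$–$p_j$ paths through these two components form an induced cycle, which must have length four. So $p_i$ and $p_j$ have a common neighbour $u$, and $j-i$ is even.

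If $j-i\ge6$, then $u\notin V(P)$. Since $F$ is bipartite and has no hole, successive neighbours of $u$ on $P$ are exactly two apart. Hence $u,p_i,p_{i+1},\dots,p_{i+4},p_{i+6}$ induce a stirrer, contrary to (M1).

Thus any two vertices of $S$ are 1, 2 or 4 apart on $P$. So $S$ lies in a subwalk with at most five vertices, and $|S|\le3$ because no two of its vertices are 3 apart. This contradicts admissibility.

For the algorithm, first tabulate the separating sets of size at most three, in $O(n^3\cdot n^2)$ time. Whether an admissible walk can be extended by a given vertex depends only on its last four vertices. So a breadth-first search over $O(n^4)$ states, with $O(n)$ moves each, finds an admissible $s$–$t$ walk $P$ if one exists. Then find an $s'$–$t'$ path in $F-V(P)$. ∎

## 3. Flawless graphs

Throughout this section $G$ is connected and flawless. For a cycle $C=x_0x_1\dots x_{m-1}$, indices are taken modulo $m$, and $C[i,j]$ denotes $x_i,x_{i+1},\dots,x_j$.

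**Lemma 4.** *Let $C$ be a hole or a prehole. If $x_j\sim u\sim v$ and $u,v\notin C[j-3,j+3]$, then $v$ is adjacent to one of $x_{j-3},x_{j-1},x_{j+1},x_{j+3}$.*

*Proof.* Take $j=0$ and suppose the conclusion fails. Note that any five consecutive vertices of $C$ are distinct, and that $x_i\not\sim x_{i+3}$ for all $i$.

If $u$ is adjacent to neither of $x_{-2},x_2$, then the edges between $\{x_{-2},x_0,x_2,v\}$ and $\{x_{-1},x_1,u\}$ form a tripod. If $u$ is adjacent to both, these edges form a stirrer. In the remaining case we may assume $u\sim x_2$, and the edges between $\{x_0,x_2,v\}$ and $\{x_{-1},x_1,x_3,u\}$ form an armchair. Each case contradicts flawlessness. ∎

**Lemma 5.** *Let $C$ be a prehole of length $m\ge18$ with a chord of length two. Then $C$ has an edge $bc$ and a subpath with at most nine vertices that contains all neighbours of $b$ and of $c$ on $C$.*

*Proof.* In this proof, neighbourhoods are taken within $V(C)$. We first show:

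$$\text{if } ux_j \text{ and } uv \text{ are chords, then } v\in C[j-4,j+4]. \tag{1}$$

This is clear if both chords have length two. Otherwise, by symmetry, $ux_j$ has length at least four. If (1) failed, $v$ would be at even distance at least six from $x_j$ along $C$, and Lemma 4 would give an odd chord at $v$.

Let the chord of length two be $x_{-1}x_1$. By (1),

$$N(x_{-1})\subseteq C[-3,5],\qquad N(x_1)\subseteq C[-5,3]. \tag{2}$$

Suppose $x_0\sim x_j$ with $8\le j\le m-8$. By Lemma 4 with $u=x_0$, both $x_{-1}$ and $x_1$ have neighbours in $C[j-3,j+3]\subseteq C[5,m-5]$. By (2), these neighbours are $x_5$ and $x_{m-5}$. This forces $j=8=m-8$, contrary to $m\ge18$. Hence $N(x_0)\subseteq C[-6,6]$.

By (1) and $m\geq 18$, the vertex $x_0$ cannot have neighbours in both $\{x_4,x_6\}$ and $\{x_{-4},x_{-6}\}$. Reversing $C$ if necessary, we have $N(x_0)\subseteq C[-2,6]$. Take $bc=x_{-1}x_0$.

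If $x_0\not\sim x_6$, the subpath $C[-3,5]$ works. If $x_0\sim x_6$, then Lemma 4 and (2) show that $x_{-1}$ is adjacent to $x_3$ or $x_5$. So $x_{-1}\not\sim x_{-3}$ by (1), and $C[-2,6]$ works. ∎

For a path $ybcd$, define
$$U(y,b,c,d)=\{y,d\}\cup\bigl(V\setminus(N(b)\cup N(c))\bigr).$$

**Lemma 6.** *Let $y,b,c,d$ be consecutive vertices of a hole $H$, and let $U=U(y,b,c,d)$.*

*(a) Every vertex has a neighbour on $H$, and $G[U]$ is connected.*

*(b) If $G[U]$ is not bipartite, it contains a $d$–$y$ path of odd length.*

*Proof.* Let $P$ be the $d$–$y$ path $H-\{b,c\}$. It lies in $G[U]$.

(a) By Lemma 4, no vertex is at distance exactly two from $H$. As $G$ is connected, every vertex has a neighbour on $H$. For a vertex of $U\setminus V(P)$, all such neighbours lie on $P$. So $G[U]$ is connected.

(b) Let $O$ be an odd cycle in $G[U]$. By Lemma 2(a) and Menger's theorem, we are done unless one vertex $w$ meets every path in $G[U]$ from $\{d,y\}$ to $O$. Suppose there is such a $w$.

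Each vertex of $P-w$ is joined to $d$ or $y$ within $P-w$. So no vertex of $O-w$ lies on $P$ or has a neighbour in $P-w$. Take an edge $uv$ of $O-w$. Both $u$ and $v$ lie outside $H$, and by (a) each has $w$ as its unique neighbour on $H$. This contradicts Lemma 4 with $x_j=w$. ∎

## 4. The algorithm

The graphs in (M1) are connected, so we may treat the components of the input separately. Assume that $G$ is connected. To *test* a cut means to check it by (M2), and to reject $G$ and return that cut if it is not monotone.

**Step 1.** Test every cut with $|L|\le8$.

**Step 2.** For each path $A$ with four to nine vertices, and each edge $bc$ of $A$, look for an even cycle that contains $A$ and whose other vertices lie outside $N(b)\cup N(c)$. If one is found, test its cut.

To do this, delete the interior vertices of $A$ and the set $(N(b)\cup N(c))\setminus V(A)$. Then use Lemma 2(b) to seek a path between the ends of $A$ with the same parity as $A$.

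**Step 3.** Consider each choice of six distinct vertices $a,b,c,d,y,z$ such that $abcd$ and $byz$ are paths. Put $U=U(y,b,c,d)$, and skip this choice unless $G[U]$ is connected and bipartite. Let $\chi:U\to\{0,1\}$ be its proper colouring with $\chi(d)=1$. Colour each vertex by the first rule that applies:

$$
\varphi(v)=
\begin{cases}
1 & \text{if } v\in\{a,z\},\\
\chi(v) & \text{if } v\in U,\\
0 & \text{if } v\in N(b)\setminus N[c],\\
1 & \text{if } v\in N(c)\setminus N[b].
\end{cases}
$$

All other vertices, including $b$ and $c$, stay uncoloured. Let $F$ consist of the coloured vertices and the edges joining different colours. Test the cut with $L=\varphi^{-1}(0)$. It contains $F$ as an induced subgraph, so $F$ is monotone if the test is passed.

Use Lemma 3 to seek a $d$–$y$ path $P$ in $F[U]$ and a disjoint $z$–$a$ path $Q$ in $F$. If they are found and the cycle $b\,c\,P\,Q$ of $G$ is even, test its cut.

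**Step 4.** If every test was passed, accept.

### Proof of the theorem

Steps 1, 2 and 3 take time $O(n^8\cdot n^2)$, $O(n^9\cdot n^2)$ and $O(n^6\cdot n^5)$, respectively. The total is $O(n^{11})$. The algorithm rejects only when it has found a cut that is not monotone.

Suppose it accepts a graph $G$ that is not quasimonotone. An induced subgraph of a cut is unchanged if we shrink $L$ to its intersection with that subgraph. So Step 1 ensures that $G$ is flawless and has no prehole of length at most 16. Hence $G$ has a prehole $C=x_0\dots x_{m-1}$ with $m\ge18$. We show that the algorithm tests the cut of a witness, which contradicts acceptance by Lemma 1.

**Case 1: $C$ has no chord, or has a chord of length two.**

There are consecutive vertices $a,b,c,d$ of $C$ and a subpath $A$ of $C$, with at most nine vertices, that contains all neighbours of $b$ and of $c$ on $C$. Indeed, take $A=abcd$ if $C$ has no chord, and use Lemma 5 otherwise.

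For this $A$ and $bc$, the cycle $C$ meets the requirements of Step 2, so that step finds some even cycle $Z$. Any chord of $Z$ at $b$ or $c$ has both ends in $A$ and is a chord of $C$. Its ends are therefore an even distance apart along $A$, so it is an even chord of $Z$. Also $a\not\sim d$, since $C$ has no odd chord. Thus $Z$ is a witness.

**Case 2: a shortest chord of $C$ has length $\ell\ge4$.**

Let this chord be $x_0x_\ell$. Then $\ell$ is even, $\ell\le m/2$, and $H=x_0x_1\dots x_\ell$ is a hole. Put
$$(a,b,c,d,y,z)=(x_{m-1},\,x_0,\,x_1,\,x_2,\,x_\ell,\,x_{\ell+1}).$$
Then $y,b,c,d$ are consecutive on $H$. Let $U=U(y,b,c,d)$. By Lemma 6(a), $G[U]$ is connected.

If $G[U]$ is not bipartite, Lemma 6(b) shows that Step 2 finds an even cycle for $A=ybcd$ and the edge $bc$. Since $A$ is an induced path, that cycle is a witness. So assume $G[U]$ is bipartite, and consider Step 3 for these six vertices.

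*The two paths exist.* All congruences below are modulo 2. The path $C[2,\ell]$ lies in $G[U]$ and avoids $a$ and $z$. So $\varphi(x_j)=\chi(x_j)\equiv j+1$ for $2\le j\le\ell$, and $C[2,\ell]$ is a $d$–$y$ path in $F[U]$.

We claim that $\varphi(x_i)\equiv i$ for $\ell+1\le i\le m-1$. This holds by definition for $z$ and $a$. Any other such $x_i$ has a neighbour on $H$ by Lemma 6(a). All its edges to $H$ are chords of $C$, so every neighbour $x_j$ with $0\le j\le\ell$ has $j\equiv i$. There are three possibilities.

- If $x_i\sim b$, then $i$ is even and $x_i\not\sim c$, so $\varphi(x_i)=0$.
- If $x_i\sim c$, then $i$ is odd and $x_i\not\sim b$, so $\varphi(x_i)=1$.
- Otherwise $x_i\in U$ and $x_i\sim x_j$ for some $2\le j\le\ell$, so $\varphi(x_i)\equiv\chi(x_j)+1\equiv j\equiv i$.

This proves the claim. Hence $C[\ell+1,m-1]$ is a $z$–$a$ path in $F$ disjoint from $C[2,\ell]$, and Step 3 finds some pair $P,Q$.

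*Any such pair gives a witness.* Let $Z$ be the cycle $b\,c\,P\,Q$. Give $b$ colour 0 and $c$ colour 1, colour $P$ by $1-\varphi$, and colour $Q$ by $\varphi$. The ends $d,y$ of $P$ get colour 0, and the ends $z,a$ of $Q$ get colour 1. So the colours alternate around $Z$. Thus $Z$ is even, and a chord is odd exactly when its ends have different colours. We check the chords at $b$ and $c$.

- Since $V(P)\subseteq U$ and $H$ is a hole, the only chord from $\{b,c\}$ to $P$ is $by$. Both its ends have colour 0.
- An interior vertex of $Q$ adjacent to $b$ or $c$ lies outside $U\cup\{a,z\}$. By the last two rules for $\varphi$, it is adjacent to just one of $b,c$ and has the same colour as that one.
- The vertices $a,z,c$ all have colour 1, and $ab$ is an edge of $Z$. The only remaining possible odd chord is $bz$, which would be an odd chord of $C$.

Finally, $a\not\sim d$, again because $C$ has no odd chord. So $Z$ is a witness, and the theorem is proved. ∎
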